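\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\s{\sigma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ot{\otimes}
\def\La{\Lambda}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Young flattenings in the asymptotically optimal range]{Young flattenings and secant varieties of Veronese varieties: the asymptotically optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Ottaviani showed that the $r$-th secant variety of $v_{2\de+1}(\BP^n)$ is an irreducible component of the zero set of the minors of a Young flattening when $r\le N=\binom{n+\de}{n}$. These minors vanish identically once $r\ge\rho=\frac{n+\de+1}{\lceil n/2\rceil+\de+1}N$. We prove that for $n\ge3$ the secant variety remains a component on all but a vanishing fraction of the interval from $N$ to $\rho$, as $n+\de\to\infty$. In fixed degree this asymptotically doubles the known range. For fixed even $n\ge4$, the property stops at a distance from $\rho$ of order exactly $\de^{n/2}$.
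\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of problem and main results}
Let $V=\BC^{n+1}$ with $n\ge 2$, and let $d=2\de+1\ge3$. The secant variety $\s_r=\s_r(v_d(\BP V))\subset\BP S^dV$ is the closure of the set of sums of $r$ $d$-th powers. Landsberg and Ottaviani \cite{LO} constructed a determinantal locus $YF^r_{d,n}\supseteq\s_r$, recalled below. When $\s_r$ is an irreducible component of it, the minors defining $YF^r_{d,n}$ decide membership in $\s_r$ near a general point of $\s_r$. We ask for which $r$ this happens. Throughout,
\[
a=\lfloor \tfrac n2\rfloor,\qquad b=\lceil \tfrac n2\rceil,\qquad e=\binom na,\qquad
N=\binom{n+\de}{n},\qquad \rho=\frac{n+\de+1}{b+\de+1}\,N .
\]
By \cite[Thm.~1.2.3]{LO}, $\s_r$ is a component for $r\le N$, and this is sharp for $n=2$. We know of no later extension of this range; see \cite{guide} for a survey. On the other hand $YF^r_{d,n}$ is the ambient space for $r\ge\rho$ (Proposition \ref{upper}). So the question concerns $N<r<\rho$. Here we

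\begin{itemize}
\item show that for $n\ge3$ the secant variety is a component on asymptotically all of this interval (Theorem \ref{main});
\item find the order of magnitude of the part where it is not, for fixed even $n\ge4$ (Theorem \ref{fixedn});
\item give a criterion for $\s_r$ to be a component that asks only for the linear independence of certain subspaces attached to $r$ points (Theorem \ref{criterion}).
\end{itemize}

The following chart compares the ranges.

{\small
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|}
\hline
\textbf{case}&\s_r\textbf{ is a component for}&\textbf{reference}\\ \hline
\text{all }n,\de& r\le N&\text{\cite{LO}}\\ \hline
\text{all }n,\de& r\le\rho-O(n^{-1/4}\log n)(\rho-N)&\text{Thm.~\ref{largen}}\\ \hline
\de=o(n),\ n\to\infty& r\le(2-o(1))N&\text{Thm.~\ref{largen}}\\ \hline
d=3& r\le 2n-O(n^{3/4}\log n)&\text{Thm.~\ref{largen}}\\ \hline
n\ge3\text{ fixed},\ \de\gg0& r\le\rho-5\binom{n+d}{n}^{1/2}&\text{Thm.~\ref{fixedn}}\\ \hline
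\end{array}
\]}

\subsection{Young flattenings}
The Young flattening of $\phi\in S^dV$ is the map
\[
YF_{d,n}(\phi):S^\de V^*\ot\La^aV\to S^\de V\ot\La^{a+1}V
\]
that depends linearly on $\phi$ and for $\phi=z^d$ sends $f\ot\omega$ to $f(z)\,z^\de\ot z\wedge\omega$. A $d$-th power gives a map of rank $e$. Hence $\s_r$ lies in the scheme $YF^r_{d,n}\subset\BP S^dV$ defined by the minors of size $er+1$. (When the flattening is skew-symmetric, the Pfaffians of size $er+2$ have the same zero set.) We call $\s_r$ a \emph{reduced component} if this scheme coincides with $\s_r$ near a general point of $\s_r$.

\begin{theorem}\label{main}
Let $\gamma>0$. For all but finitely many pairs $(n,\de)$ with $n\ge3$ and $\de\ge1$, the variety $\s_r(v_d(\BP^n))$ is an irreducible component of $YF^r_{d,n}$ for every
\[
r\le\rho-\gamma(\rho-N).
\]
\end{theorem}

For fixed $n$, the length $\rho-N=\frac{a}{b+\de+1}N$ has order $\de^{n-1}$, and $n-1>n/2$ when $n\ge3$. So Theorem \ref{main} follows from the next two results.

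\begin{theorem}\label{largen}
There is an absolute constant $C$ such that, for all $n\ge2$ and $\de\ge1$, $\s_r$ is an irreducible component of $YF^r_{d,n}$ whenever
\[
r\le\rho-C\,\frac{\log n}{n^{1/4}}\,(\rho-N).
\]
If $d\ge5$, it is a reduced component.
\end{theorem}

\begin{theorem}\label{fixedn}
Fix $n\ge3$ and let $\de$ be sufficiently large.
\begin{enumerate}
\item If $r\le\rho-5\binom{n+d}{n}^{1/2}$, then $\s_r$ is a reduced component of $YF^r_{d,n}$.
\item If $n$ is even and $r>\rho-\frac1{2e}\binom{n+d}{n}^{1/2}$, then $\s_r$ is not a component of $YF^r_{d,n}$, unless it is the ambient space.
\end{enumerate}
\end{theorem}

The equations obtained from any vector bundle by the method of \cite{LO} vanish on cactus varieties \cite{Ga}, and a general form of degree $d$ has cactus rank at most $2N$ \cite{BR}. Thus for $\de=o(n)$ no other bundle can improve Theorem \ref{largen} to first order. For equations of a different kind, not subject to the cactus limit, see \cite{DM}.

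We do not determine the exact last value of $r$. For fixed odd $n$, the dimension count of Proposition \ref{upper} only forces $\rho-r$ to be at least of order $\de$, while we reach order $\de^{n/2}$. For cubics we do not prove that the component is reduced.

\subsection{Methods and earlier work}
In \cite{LO} the conormal space of $YF^r_{d,n}$ is computed by writing down sections that vanish on a star configuration of $N$ points. We instead regard all the Koszul-type flattenings of $\phi$ as one map of modules over an exterior algebra, in the spirit of \cite{EFS}. A tangent vector to $YF^r_{d,n}$ then gives an extension class, which must come from moving the points.

The independence hypothesis of the resulting criterion is the interpolation problem behind the minimal resolution conjecture. That conjecture is known for fixed $n$ and large degree \cite{HS} and is false in general \cite{EPSW}; we prove directly the estimates we need. Kothari, Moitra and Wein \cite{KMW} showed that Koszul flattenings detect the rank of, and decompose, general $n\times n\times n$ tensors of rank up to $(2-o(1))n$; see \cite{OO} for earlier algorithms for forms. Those results do not address the components of the rank locus. The case $t=0$ in the proof of Lemma \ref{star} is the independence statement behind the rank detection theorem of \cite{KMW}. The general case combines it with star configurations, with numbers suggested by the pure resolutions of Eisenbud and Schreyer \cite{ES}.

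For fixed $n$ the criterion misses a fixed fraction of the interval $[N,\rho]$. There we use the stationarity idea of \AA dlandsvik \cite{Ad}, Nenashev \cite{Ne} and Blomenhofer--Casarotti \cite{BC}. We apply it to the growth of the tangent space of $YF^r_{d,n}$ as points are added.

\subsection{Overview}
In \S\ref{back} we introduce partial flattenings and prove the upper bounds. The criterion is proved in \S\ref{critsect}. Theorem \ref{largen} is proved in \S\ref{highsect} for $d\ge5$ and in \S\ref{cubicsect} for $d=3$. Theorem \ref{fixedn} is proved in \S\ref{fixedsect}.

\section{Background}\label{back}

\subsection{Notation}
The ground field is $\BC$. We put $B=S^\de V$, so $\dim B=N$, and we view $z^\de\in B$ as evaluation at $z$ on $B^*=S^\de V^*$. For a finite set $Z\subset V\setminus 0$ we write $\phi_Z=\sum_{z\in Z}z^d$. We abbreviate $Z\cup\{y\}$ and $Z\setminus\{y\}$ to $Z+y$ and $Z-y$. Tangent spaces are taken to affine cones.

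\subsection{Partial flattenings}
Let $V\to A$, $z\mapsto\bar z$, be a quotient with $\dim A=p+q+1\ge2$, where $p,q\ge0$. Define
\[
Y^A_p(\phi):B^*\ot\La^pA\to B\ot\La^{p+1}A,\qquad Y^A_p(z^d)(f\ot\omega)=f(z)\,z^\de\ot\bar z\wedge\omega,
\]
linearly in $\phi$. Thus $YF_{d,n}=Y^V_a$. After choosing a volume form on $A$, the transpose of $Y^A_p(\phi)$ is $\pm Y^A_q(\phi)$. If $\bar z\ne0$, the image of $Y_p^A(z^d)$ is the space
\[
U^A_p(z)=z^\de\ot(\bar z\wedge\La^pA),\qquad \dim U^A_p(z)=\binom{p+q}{p}.
\]

\begin{definition}
A finite set $Z$ is \emph{$(A,p)$-independent} if all $\bar z$ are nonzero and the sum of the spaces $U^A_p(z)$, $z\in Z$, is direct. Let $m(p,q)$ be the largest size of such a set.
\end{definition}

Independence is an open condition, so any $r\le m(p,q)$ general vectors are independent. The number $m(p,q)$ does not depend on the choice of $A$. Since $N$ general $\de$-th powers are linearly independent, $m(p,q)\ge N$.

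\begin{lemma}\label{basic}\
\begin{enumerate}
\item An $(A,p)$-independent set is $(A,p')$-independent for $0\le p'\le p$.
\item If $Z$ is $(A,p)$- and $(A,q)$-independent, then $Y^A_p(\phi_Z)$ has rank $|Z|\binom{p+q}p$. Its image is $\bigoplus U_p^A(z)$ and the image of its transpose is $\bigoplus U_q^A(z)$.
\item Let $V\to A'\to A$ be quotients with $\dim A'=\dim A+1$. For all $\phi$ and $j$,
\[
\rank Y^{A'}_j(\phi)\ge\rank Y^A_{j-1}(\phi)+\rank Y^A_j(\phi).
\]
Moreover $(A,p)$-independent sets are $(A',p)$-independent, so $m(p,q+1)\ge m(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Wedging a relation in degree $p-1$ with any $v\in A$ gives a relation in degree $p$. So its terms are killed by every $v$, and they vanish because $p<\dim A$.

(2) The map $Y^A_p(\phi_Z)$ factors through $\bigoplus U^A_p(z)$. The second factor is injective, and so is the transpose of the first.

(3) If $v$ spans $\ker(A'\to A)$, wedging with $v$ gives exact sequences $0\to\La^{j-1}A\to\La^jA'\to\La^jA\to0$. They make $Y^{A'}_j(\phi)$ block triangular, with diagonal blocks $Y^A_{j-1}(\phi)$ and $Y^A_j(\phi)$. They also induce exact sequences $0\to U^A_{p-1}(z)\to U^{A'}_p(z)\to U^A_p(z)\to0$, so the last assertion follows from (1).
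\end{proof}

\subsection{Tangent spaces}\label{tangent}
Let $Y(\phi)$ be a matrix depending linearly on $\phi$. At a point $\phi$ where it has rank $s$, the scheme defined by the minors of size $s+1$ has Zariski tangent space
\begin{equation}\label{zar}
\{\psi\mid Y(\psi)(\ker Y(\phi))\subseteq\im Y(\phi)\}.
\end{equation}
By Terracini's lemma, for general $Z$ of size $r$ the tangent space to $\s_r$ at $\phi_Z$ is $\sum_{z\in Z}z^{d-1}V$. A scheme containing $\s_r$ with the same tangent space at $\phi_Z$ coincides with $\s_r$ near $\phi_Z$.

We also use the following case of the Alexander--Hirschowitz theorem \cite{AH}: if $D\ge5$ and $(n+1)r\le\binom{n+D}{n}$, then the spaces $z^{D-1}V$ at $r$ general points are linearly independent.

\subsection{Upper bounds}
Put $\rho'=\frac{n+\de+1}{a+\de+1}N$. Then $\rho'\ge\rho$, with equality for even $n$.

\begin{proposition}\label{upper}
If $r\ge\rho$, then $YF^r_{d,n}=\BP S^dV$. If $r\le\rho$ and $\s_r$ is a component of $YF^r_{d,n}$, then
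\[
\binom{n+d}{n}-(n+1)r\le e^2(\rho-r)(\rho'-r).
\]
\end{proposition}

\begin{proof}
The span of all the $U^V_p(z)$ is the $GL(V)$-module generated by a highest weight vector $z^\de\ot z\wedge v_1\wedge\dots\wedge v_p$. So it is $S_{(\de+1,1^p)}V$, of dimension $\binom np\frac{n+\de+1}{p+\de+1}N$. Hence $YF_{d,n}(\phi)$ is, after removing zero rows and columns in suitable fixed bases, a matrix of size $e\rho'\times e\rho$. Every component of the locus where its rank is at most $er\le e\rho$ has codimension at most $(e\rho'-er)(e\rho-er)$.
\end{proof}

\section{A sufficient criterion for $\s_r$ to be a component}\label{critsect}

\subsection{Flattenings as maps of modules}
Let $\psi\mapsto\psi^A\in A\ot B\ot B$ be the linear map sending $z^d$ to $\bar z\ot z^\de\ot z^\de$. The tangent space to the Segre variety at this point is
\[
T^A_z=A\ot z^\de\ot z^\de+\bar z\ot B\ot z^\de+\bar z\ot z^\de\ot B .
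\]

\begin{proposition}\label{rigid}
Let $\dim A=p+q+1$ with $p,q\ge1$. Let $Z$ be $(A,p+1)$- and $(A,q+1)$-independent, with no two of the $\bar z$ proportional.
\begin{enumerate}
\item The sum of the spaces $T^A_z$, $z\in Z$, is direct.
\item If $\psi\in S^dV$ and $Y^A_p(\psi)$ maps $\ker Y^A_p(\phi_Z)$ into $\im Y^A_p(\phi_Z)$, then $\psi^A\in\sum_{z\in Z} T^A_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with finitely generated graded right modules over $\La=\bigoplus\La^iA$, and with maps of degree zero. The shift is $\La(i)_j=\La^{i+j}A$. The module $\La$ is injective, and each of its nonzero submodules contains $\La^{p+q+1}A$.

\emph{Step 1: the modules.} Put
\[
P=B^*\ot\La,\qquad Q=B\ot\La(1),\qquad L_z=\La/\bar z\La,\qquad L=\bigoplus_{z\in Z}L_z .
\]
Each $\beta\in B$ defines a contraction $\beta:P\to\La$. We identify $A\ot B\ot B$ with $\Hom(P,Q)$ by letting $u\ot\beta\ot\beta'$ act as $x\mapsto\beta'\ot u\,\beta(x)$. Then $\psi^A$ acts in degree $j$ as $Y_j^A(\psi)$. We have $\phi_Z^A=\iota c$, where
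\[
c:P\to L,\quad x\mapsto(z^\de(x))_z,\qquad\qquad \iota:L\to Q,\quad(\omega_z)_z\mapsto\sum z^\de\ot\bar z\,\omega_z .
\]
By hypothesis and Lemma \ref{basic}(1), $\iota$ is injective in degrees $\le\max(p,q)+1$. Up to sign, $c$ in degree $j$ is the transpose of $\iota$ in degree $p+q-j$. So $c$ is surjective in degrees $\ge p-1$. Let $K=\ker c$ and $L'=\im c$. Then $L/L'$ lives in degrees $\le p-2$, and $Y^A_p(\phi_Z)$ has kernel $K_p$ and image $\iota(L_p)$.

\emph{Step 2: homological facts.} Multiplication by $\bar z$ gives a free and an injective resolution
\[
\cdots\to\La(-1)\to\La\to L_z\to0,\qquad 0\to L_z\to\La(1)\to\La(2)\to\cdots .
\]
A nonzero submodule of $\La(t+1)$ is nonzero in degree $p+q-t>p-t$. Therefore
\begin{equation}\label{van}
\Ext^t(X,L)=0\ \text{ if }X\text{ lives in degrees}\le p-t,
\end{equation}
and $\Hom(X,Q)=0$ if $X$ lives in degrees $\le p$. Apply this to $X=L/L'$. We find that $\Hom(-,Q)$, $\Hom(-,L)$ and $\Ext^1(-,L)$ take the inclusion $L'\subseteq L$ to isomorphisms. So $0\to K\to P\to L'\to0$ yields exact sequences
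\begin{gather}
0\to\Hom(L,Q)\to\Hom(P,Q)\to\Hom(K,Q),\label{seqQ}\\
0\to\Hom(L,L)\to\Hom(P,L)\to\Hom(K,L)\to\Ext^1(L,L)\to0.\label{seqL}
\end{gather}
In \eqref{seqQ}, $\Hom(L_z,Q)$ maps onto $\bar z\ot z^\de\ot B$. For $y\ne z$ in $Z$, multiplication by $\bar z$ is exact on $L_y$. So the free resolution gives
\[
\Hom(L,L)=\bigoplus_z\BC,\qquad\Hom(P,L)=\bigoplus_zB,\qquad\Ext^1(L,L)=\bigoplus_zA/\BC\bar z .
\]
The class of $u\in A/\BC\bar z$ is represented by the map $\bar z\La\to L_z$, $\bar z\eta\mapsto u\eta$.

Next let $\reg X=\sup\{j-t\mid\Tor_t(X,\BC)_j\ne0\}$. The modules $\BC$, $P$ and $L$ have linear resolutions, hence regularity $0$. It follows that a module living in degrees $\le j$ has regularity $\le j$. For $X'\subseteq X$ one has $\reg X'\le\max(\reg X,\reg(X/X')+1)$. This gives in turn $\reg L'\le p-1$, $\reg K\le p$ and $\reg K_{\ge p}\le p$. Thus $K$ is generated in degrees $\le p$, and $K_{\ge p}$ has generators in degree $p$ and relations in degree $p+1$.

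\emph{Step 3: tangent vectors.} Let $\tau=(\tau_z)\in\bigoplus T^A_z$, and write
\[
\tau_z=u_z\ot z^\de\ot z^\de+\bar z\ot\beta_z\ot z^\de+\bar z\ot z^\de\ot\beta'_z .
\]
For $x\in K$ we have $z^\de(x)=\bar z\,\eta_z(x)$ for a unique $\eta_z(x)\in L_z$. Define $\theta_\tau\in\Hom(K,L)$ by
\[
\theta_\tau(x)=\big(\beta_z(x)-u_z\eta_z(x)\big)_z .
\]
The restriction of $\sum\tau_z$ to $K$ is $\iota\theta_\tau$. In \eqref{seqL}, the first term of $\theta_\tau$ comes from $(\beta_z)\in\Hom(P,L)$, and $\theta_\tau$ maps to the class $(-u_z)\in\Ext^1(L,L)$. Hence every element of $\Hom(K,L)$ has the form $\theta_\tau$. Also, if $\theta_\tau=0$, then first $u_z\in\BC\bar z$ and then $\beta_z\in\BC z^\de$, so that $\tau_z\in\bar z\ot z^\de\ot B$ for all $z$.

To prove (1), let $\sum\tau_z=0$. Then $\iota\theta_\tau=0$. As $\iota$ is injective in the degrees of the generators of $K$, we get $\theta_\tau=0$. So $\tau$ comes from $\Hom(L,Q)$, and $\tau=0$ by \eqref{seqQ}.

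To prove (2), define $\theta=\iota^{-1}\psi^A:K_p\to L_p$. As $\iota$ is injective in degree $p+1$, the map $\theta$ respects the relations of $K_{\ge p}$. So it extends to $K_{\ge p}\to L$, with $\iota\theta=\psi^A$ there. It extends further to $K$, because $\Ext^1(K/K_{\ge p},L)=0$ by \eqref{van}. We have $\iota\theta=\psi^A$ on all of $K$, because $\Hom(K/K_{\ge p},Q)=0$. Choose $\tau$ with $\theta=\theta_\tau$. Then $\psi^A-\sum\tau_z$ vanishes on $K$, and by \eqref{seqQ} it lies in $\sum\bar z\ot z^\de\ot B$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
If $Z$ is $(V,b+1)$-independent and $|Z|=r$, the tangent space to $YF^r_{d,n}$ at $\phi_Z$ is $\sum_{z\in Z}z^{d-1}V$. In particular $\s_r$ is a reduced component of $YF^r_{d,n}$ for all $r\le m(b+1,a-1)$.
\end{theorem}

Since $m(b+1,a-1)\ge N$, this contains the range of \cite{LO}.

\begin{proof}
By Lemma \ref{basic}, $YF_{d,n}(\phi_Z)$ has rank $er$. The tangent space contains $\sum z^{d-1}V$ because $\s_r\subseteq YF^r_{d,n}$. Conversely, let $\psi$ be a tangent vector. By \eqref{zar} and Proposition \ref{rigid} with $A=V$, there are $u_z\in V$ and $\beta_z,\beta'_z\in B$ with
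\begin{equation}\label{segre}
\psi(xfg)=\sum_{z}\Big(x(u_z)f(z)g(z)+x(z)\beta_z(f)g(z)+x(z)f(z)\beta'_z(g)\Big)
\end{equation}
for all $x\in V^*$ and $f,g\in S^\de V^*$. Fix $h\in S^{\de-1}V^*$, and let $\beta_z^h\in V$ be the functional $x'\mapsto\beta_z(x'h)$. Put $f=x'h$ in \eqref{segre} and skew-symmetrize in $x,x'$. The result is
\[
\sum_z z^\de\ot\Big(z\wedge\big(\beta^h_z-h(z)u_z\big)\Big)=0 .
\]
As $Z$ is $(V,1)$-independent, each term vanishes. So $\beta_z(x'h)=0$ whenever $x'(z)=h(z)=0$, which means $\beta_z\in z^{\de-1}V$. Likewise $\beta'_z\in z^{\de-1}V$. Applying the multiplication map $V\ot B\ot B\to S^dV$ to $\psi^V$ now gives $\psi\in\sum z^{d-1}V$.
\end{proof}

\section{Proof of Theorem \ref{largen} for $d\ge5$}\label{highsect}

\subsection{Reduction to two lemmas}
In this section and the next,
\[
\ep=n^{-1/4}\log n,
\]
and implied constants are absolute. We may assume that $n$ is large: for bounded $n$, enlarging $C$ reduces the theorem to the case $r\le N$. We use two lemmas, proved below.

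\begin{lemma}\label{star}
Let $2\le k=p+q+1\le n$ and $w_j=\dim S^j\BC^{n+1-k}$. For every $\de\ge1$,
\[
m(p,q)\ge N+q\sum_{t=0}^{\de}\binom{k-1+t}{t}\left\lfloor\frac{w_{\de-t}}{p+t+1}\right\rfloor .
\]
\end{lemma}

\begin{lemma}\label{cluster}
If $2\le\de\le n^{1/4}$, then $m(b+1,a-1)\ge(2-O(\ep))N$.
\end{lemma}

By Theorem \ref{criterion} we must show $m(b+1,a-1)\ge\rho-O(\ep)(\rho-N)$. If $2\le\de\le n^{1/4}$, then $\frac32N\le\rho\le2N$, and Lemma \ref{cluster} suffices.

Let $\de\ge n^{1/4}$. Put $s=\lceil3\ep n\rceil$, $p=b+1$ and $q=a-1-s$, so that $k=n+1-s$. We have $\sum_t\binom{k-1+t}tw_{\de-t}=N$ and $\sum_t\binom{k-1+t}t=\binom{k+\de}k$. So Lemmas \ref{basic}(3) and \ref{star} give
\[
m(b+1,a-1)\ge m(p,q)\ge N+q\left(\frac{N}{p+\de+1}-\binom{k+\de}{k}\right).
\]
The subtracted term is negligible, since
\[
\frac{p+\de+1}{N}\binom{k+\de}{k}\le(n+\de)\prod_{i=k+1}^n\frac{i}{i+\de}\le n\Big(1+\frac\de n\Big)^{2-s}\le\frac1n .
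\]
Hence $m(b+1,a-1)-N\ge(1-\frac1n)\frac{a-1-s}{b+\de+2}N=(1-O(\ep))(\rho-N)$. \qed

\subsection{Proof of Lemma \ref{star}}
Write $V=A\oplus V'$ with $\dim A=k$, so that $B=\bigoplus_t S^tA\ot S^{\de-t}V'$. We first treat one summand. Fix $t$, and put $w=w_{\de-t}$ and $u=\lfloor w/(p+t+1)\rfloor$. We construct $\binom{k-1+t}{t}(w+qu)$ pairs $(y,\omega)$, with $y\in A\setminus0$ and $\omega$ a $(\de-t)$-th power in $S^{\de-t}V'$, such that the spaces
\begin{equation}\label{layer}
y^t\ot\omega\ot(y\wedge\La^pA)
\end{equation}
are nonzero and linearly independent.

Choose $h_1,\dots,h_{k+t}\in A^*$, any $k$ of them independent. For each $(k-1)$-subset $I\subset\{1,\dots,k+t\}$, let $y_I\ne0$ be a common zero of the $h_j$, $j\in I$. Choose sets $\Omega_1,\dots,\Omega_{k+t}$ of $u$ general powers each, and a set $\Omega_0$ of $w-u(p+t+1)$ general powers. Then $\Omega_0$ together with any $p+t+1$ of the other sets is a basis of $S^{\de-t}V'$. Our pairs are:
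\begin{itemize}
\item $(y_I,\omega)$, where $\omega\in\Omega_i$ with $i\ge1$ and $i\notin I$;
\item $(y,\omega)$, where $\omega\in\Omega_0$ and $y^t$ runs over a basis of $S^tA$ consisting of powers.
\end{itemize}
There are $\binom{k-1+t}t\big((k+t)u+w-u(p+t+1)\big)$ of them, as required.

Consider a linear relation among the spaces \eqref{layer}, with components $s_{y,\omega}\in y\wedge\La^pA$. Fix a pair $(y_{I_0},\omega_0)$ of the first kind, with $\omega_0\in\Omega_{i_0}$, and a $p$-subset $J\subseteq I_0$. Let $J^+$ be the union of $J$ and the complement of $I_0$; it has $p+t+1$ elements. Let $\xi$ be the coordinate of $\omega_0$ in the basis $\Omega_0\cup\bigcup_{i\in J^+}\Omega_i$. Apply to the relation the functional
\[
\prod_{j\notin I_0+i_0}h_j\ \ot\ \xi\ \ot\ \Big(h_{i_0}\wedge\bigwedge_{j\in J}h_j\Big).
\]
It kills the terms of the second kind. Suppose that the term of $(y_I,\omega)$ survives. The first factor forces $I=I_0+i_0-j$ for some $j$. The third forces $j\in J+i_0$. Then the complement of $I$ lies in $J^+$, so the second factor forces $\omega=\omega_0$. Hence $i_0\notin I$, that is, $I=I_0$.

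Thus $h_{i_0}\wedge\bigwedge_{j\in J}h_j$ kills $s_{y_{I_0},\omega_0}$ for every $J$. The $h_j$, $j\in I_0$, form a basis of $(A/\BC y_{I_0})^*$, and $h_{i_0}(y_{I_0})\neq0$. So $s_{y_{I_0},\omega_0}=0$. Only terms of the second kind remain. They vanish because the corresponding vectors $y^t\ot\omega$ are independent.

Now we combine the summands. To a pair $(y,v^{\de-t})$ constructed for $t$, attach $z=y+\lambda^{2t}v$, with $\lambda\in\BC^*$. Rescale the summand $S^iA\ot S^{\de-i}V'$ of $B$ by $\lambda^{i^2}$. Then $z^\de$ becomes
\[
\lambda^{2t\de-t^2}\sum_i\binom\de i\lambda^{(i-t)^2}\,y^i\ot v^{\de-i},
\]
while $\bar z=y$. As $\lambda\to0$, the rescaled space $U^A_p(z)$ tends to \eqref{layer}. These limits are independent, so for general $\lambda$ the vectors $z$ form an $(A,p)$-independent set. Summing over $t$ gives the lemma. \qed

\subsection{Proof of Lemma \ref{cluster}}
Let $x_0,\dots,x_n$ be a basis of $V$, and put $p=b+1$. We place a cluster of points near each $x_j$, inside a randomly chosen coordinate subspace. Put
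\[
\theta=n^{-1/(2\de)},\qquad\eta=3\theta^{-1}\sqrt{(\log n)/n}.
\]
The function $\de\,n^{1/(2\de)}$ is convex in $\de$. Its values at $\de=2$ and $\de=n^{1/4}$ show that $\de/\theta\le2n^{1/4}$. Hence $\de\eta$, $\de\theta^{\de-1}$ and $\de^2/(\theta n)$ are all $O(\ep)$.

Form $D_j\subseteq\{0,\dots,n\}-j$ by including each element with probability $\theta$, all choices being independent. By Chernoff's bound, each of the conditions
\[
\big||D_j|-\theta n\big|\le\eta\theta n,\qquad |D_i\cap D_j|\le(1+\eta)\theta^2n\quad(i\ne j)
\]
fails with probability at most $2n^{-3}$. Fix sets satisfying all of them.

Call a $\de$-subset $\mu\subseteq\{0,\dots,n\}$ \emph{bad} if $\mu-i\subseteq D_i$ for some $i\in\mu$, and \emph{good} otherwise. Let $F_j$ be the family of good $\de$-subsets of $D_j$. The number of bad subsets of $D_j$ is at most
\[
\sum_{i\in D_j}\binom{|D_i\cap D_j|}{\de-1}\le(1+\eta)^\de\,\de\theta^{\de-1}\,\frac{(\theta n)^\de}{\de!}.
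\]
Since $N=(1+O(\ep))n^\de/\de!$, we obtain
\[
|F_j|\ge\alpha=(1-O(\ep))\theta^\de N,\qquad|F_i\cap F_j|\le\beta=(1+O(\ep))\theta^{2\de}N\quad(i\neq j).
\]
Put $t=\lfloor\alpha^2/(\alpha+p\beta)\rfloor$. For $1\le|J|\le p+1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hall}
\Big|\bigcup_{j\in J}F_j\Big|\ge\frac{(\sum_{j\in J}|F_j|)^2}{\sum_{j\in J}|F_j|+|J|p\beta}\ge t|J| .
\end{equation}
Also $t\ge(1-O(\ep))N/(\sqrt n+p)-1$ and $N\ge n^2/2$, so $(n+1)t\ge(2-O(\ep))N$. It remains to find an independent set of size $(n+1)t$.

For each $j$ choose general vectors $v_{j1},\dots,v_{jt}$ in the span of the $x_i$, $i\in D_j$, and put $z_{jl}=x_j+\lambda v_{jl}$. Let $\pr$ be the projection of $B$ onto the span of the monomials $\prod_{i\in\mu}x_i$ with $\mu$ good. A squarefree monomial of $z_{jl}^\de$ that involves $x_j$ is bad, so $\pr(z_{jl}^\de)=\lambda^\de\pr(v_{jl}^\de)$. Letting $\lambda\to0$, it suffices to show that the spaces $\pr(v_{jl}^\de)\ot(x_j\wedge\La^pV)$ are nonzero and independent. In the monomial basis of $\La^{p+1}V$ this says: for each $(p+1)$-set $J$, the vectors $\pr(v_{jl}^\de)$ with $j\in J$ are independent.

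By \eqref{hall} and Hall's theorem, there are distinct $\mu_{jl}\in F_j$, for $j\in J$ and $l\le t$. As $v_{jl}$ varies, $\pr(v_{jl}^\de)$ spans the space with monomial basis $F_j$. The wedge product of our vectors is multilinear in them, and it is nonzero on the monomials $\mu_{jl}$. So it is nonzero for general $v_{jl}$. \qed

\section{Proof of Theorem \ref{largen} for $d=3$}\label{cubicsect}

For cubics we do not verify the hypothesis of Theorem \ref{criterion}. Instead we show that the rank condition on $YF_{3,n}$ forces, locally, the rank conditions on much smaller partial flattenings.

\subsection{Passing to small flattenings}
Here $N=n+1$ and $\frac32N\le\rho\le2N$. So it suffices to treat $r\le(2-5\ep)n$. Call a pair $(p,q)$ \emph{balanced} if $p+q+1\le\ep n$ and $\min(p,q)\ge(1-3\ep)(\max(p,q)+1)$. For such a pair the term $t=0$ of Lemma \ref{star} gives
\begin{equation}\label{bal}
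m(p,q)\ge n+(1-3\ep)(1-\ep)n-\ep n\ge r .
\end{equation}
Put $\ell_0=\lceil2/\ep\rceil$ and $\ell_1=\lfloor\ep n/3\rfloor$. The pairs $(\ell+i,\ell-i)$ with $\ell_0\le\ell\le\ell_1$ and $|i|\le\ep\ell$ are balanced. So is $(\ell_0+1,\ell_0-2)$.

\begin{lemma}\label{descend}
Let $A$ be a quotient of $V$ of dimension $2\ell_0+1$, and let $Z$ be general of size $r$. For all $\phi$ in a Zariski neighborhood of $\phi_Z$,
\[
\rank YF_{3,n}(\phi)\le er\quad\Longrightarrow\quad\rank Y^A_{\ell_0}(\phi)\le r\binom{2\ell_0}{\ell_0}.
\]
\end{lemma}

\begin{proof}
Fix quotients $V=A_{n+1}\to A_n\to\dots\to A_{2\ell_0+1}=A$ with $\dim A_k=k$. For $2\ell_0\le p+q\le n$ define the integer
\[
x(p,q)=\rank Y^{A_{p+q+1}}_p(\phi)-r\binom{p+q}{p},
\]
which is $0$ if $p$ or $q$ is negative. By assumption $x(a,b)\le0$. Lemma \ref{basic}(3) gives
\begin{equation}\label{pascal}
x(p,q)\ge x(p-1,q)+x(p,q-1)\qquad(p+q>2\ell_0).
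\end{equation}
By \eqref{bal}, Lemma \ref{basic}(2) and semicontinuity of rank, we may choose the neighborhood so that $x(p,q)\ge0$ for all balanced pairs. Suppose that $x(\ell_0,\ell_0)\ge1$. We bound $x(\ell_1,\ell_1)$ from both sides.

Let $\ell_0\le\ell<\ell_1$ and $h=\min(\lfloor\ep\ell\rfloor,\ell_1-\ell)$. Iterating \eqref{pascal} $2h$ times gives
\[
x(\ell+h,\ell+h)\ge\sum_{|i|\le h}\binom{2h}{h+i}x(\ell+i,\ell-i)\ge\binom{2h}hx(\ell,\ell)\ge\frac{4^h}{n}\,x(\ell,\ell).
\]
Since $\lfloor\ep\ell\rfloor\ge\ep\ell/2$, we pass from $\ell_0$ to $\ell_1$ in at most $3\ep^{-1}\log n=3n^{1/4}$ such steps. Hence
\begin{equation}\label{lower}
x(\ell_1,\ell_1)\ge4^{\ell_1-\ell_0}n^{-3n^{1/4}}\ge4^{\ell_1}\exp(-4n^{1/4}\log n).
\end{equation}
On the other hand, iterating \eqref{pascal} from the top gives
\[
0\ge x(a,b)\ge\sum_i\binom{n-2\ell_1}{a-\ell_1-i}\,x(\ell_1+i,\ell_1-i).
\]
The largest coefficient is the one with $i=0$. The terms with $|i|\le\ep\ell_1$ are nonnegative, and always $x(p,q)\ge-r\binom{p+q}p$. With Hoeffding's inequality this yields
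\[
x(\ell_1,\ell_1)\le r\sum_{|i|>\ep\ell_1}\binom{2\ell_1}{\ell_1+i}\le2r\,4^{\ell_1}\exp(-\ep^2\ell_1)\le4n\cdot4^{\ell_1}\exp\big(-\tfrac14n^{1/4}\log^3n\big).
\]
For large $n$ this contradicts \eqref{lower}.
\end{proof}

\subsection{End of the proof}
Choose a basis $\xi_0,\dots,\xi_n$ of $V^*$. Let $A^0$ be the quotient of $V$ dual to $\langle\xi_0,\dots,\xi_{2\ell_0-1}\rangle$. For $2\ell_0\le j\le n$, let $A^j$ be dual to $\langle\xi_0,\dots,\xi_{2\ell_0-1},\xi_j\rangle$. Let $\Sigma\supseteq\s_r$ be the scheme defined by the conditions $\rank Y^{A^j}_{\ell_0}\le r\binom{2\ell_0}{\ell_0}$ for all these $j$. Let $Z$ be general of size $r$. By Lemma \ref{descend}, the set $YF^r_{3,n}$ lies in $\Sigma$ near $\phi_Z$. By \S\ref{tangent}, it suffices to show that each tangent vector $\psi$ to $\Sigma$ at $\phi_Z$ lies in $\sum z^2V$.

By \eqref{bal}, Proposition \ref{rigid} applies to each $A^j$ with $(p,q)=(\ell_0,\ell_0)$, and to $A^0$ with $(p,q)=(\ell_0,\ell_0-1)$. Part (2) gives $\psi^{A^j}\in\sum T_z^{A^j}$, and projecting gives $\psi^{A^0}\in\sum T_z^{A^0}$. So there is $\tau\in\sum T^V_z$ such that $\psi^V-\tau$ maps to zero in $A^0\ot B\ot B$.

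Write the image of $\psi^V-\tau$ in $A^j\ot B\ot B$ as $\sum\tau_z$ with $\tau_z\in T^{A^j}_z$. By part (1) for $A^0$, each $\tau_z$ maps to zero in $T_z^{A^0}$. As $z$ has nonzero image in $A^0$, this forces $\tau_z\in A^j\ot z\ot z$. So the contraction of $\psi^V-\tau$ with every basis vector of $V^*$ lies in the span of the $z\ot z$. Therefore $\psi^V\in\sum T^V_z$. Applying the multiplication map $V^{\ot3}\to S^3V$ gives $\psi\in\sum z^2V$. \qed

\section{Proof of Theorem \ref{fixedn}}\label{fixedsect}

Now $n\ge3$ is fixed, $\de\to\infty$, and implied constants depend on $n$. We have $\rho\sim\de^n/n!$ and $\binom{n+d}n\sim2^n\de^n/n!$. For $r\le\rho$ this gives $\binom{n+d}n-(n+1)r\ge\frac14\binom{n+d}n$. So part (2) follows from Proposition \ref{upper}. We prove part (1).

\subsection{The tangent space as an intersection}
Put $H=B\ot\La^{a+1}V$ and $H'=B\ot\La^{b+1}V$. The map $YF_{d,n}$ identifies $S^dV$ with a $GL(V)$-stable subspace $S\subset H\ot H'$. Write $U_z=U^V_a(z)$ and $U'_z=U^V_b(z)$, and put
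\[
M_z=U_z\ot H'+H\ot U'_z,\qquad M_Z=\sum_{z\in Z}M_z,\qquad T(Z)=S\cap M_Z .
\]
Let $m=m(b,a)$. For general $Z$ of size $r\le m$, Lemma \ref{basic} and \eqref{zar} show that $T(Z)$ is the tangent space to $YF^r_{d,n}$ at $\phi_Z$. Let $t_r$ be its dimension. Theorem \ref{criterion} for one point gives $S\cap M_z=z^{d-1}V$.

Below, all finite sets are general. We twice use the following observation. Suppose a subspace depends equivariantly on a point $y$ and a set $Z$, and does not change when one point of $Z$ is replaced by another. Then it does not depend on $Z$, and so it is stable under the stabilizer of $[y]$. The first use is the argument of \cite{BC}.

\begin{lemma}\label{interp}
$\rho-e\le m\le\rho$.
\end{lemma}

\begin{proof}
The $U'_z$ span a space of dimension $e\rho$, so $m\le\rho$. For $|Z|=r$ let $d_r=\dim(U'_y\cap\sum_{z\in Z}U'_z)$. This is nondecreasing, and $d_m>0$. If $d_r=d_{r+1}$, the intersection is stable under the stabilizer of $[y]$, which acts irreducibly on $U'_y$. Then $d_r\in\{0,e\}$. Hence $d_{m+e}=e$, so $m+e$ of the spaces $U'_z$ span the whole space of dimension $e\rho$.
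\end{proof}

For a set of at most $m$ points, we may decompose $H$ into the spaces $U_z$ and a complement, and likewise $H'$. This cuts $H\ot H'$ into blocks, and $M_z$ consists of one block row and one block column. In particular $M_y\cap M_z$ is
\[
M_{yz}=(U_y\ot U'_z)\oplus(U_z\ot U'_y).
\]
Let $u$ be the least positive integer with $\binom u2>\dim S$. Then $u\sim\sqrt2\binom{n+d}n^{1/2}$.

\begin{lemma}\label{pairs}
Let $|Z|\le m-u$, and let bars denote images modulo $M_Z$. For general $y,z$ we have $\overline S\cap\overline{M}_y\cap\overline M_z=0$.
\end{lemma}

\begin{proof}
Add $u$ general points to $Z$. As $\{y,z\}$ runs over the pairs of new points, the block decomposition shows that the spaces $\overline M_y\cap\overline M_z=\overline M_{yz}$ are linearly independent. If $\overline S$ met each of them nontrivially, then $\dim S\ge\binom u2$.
\end{proof}

\subsection{Stationarity}
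Put $\kappa_r=t_{r+1}-t_r$, so $\kappa_0=n+1$. For $|Z|=r<m$ define
\[
G_y(Z)=M_y\cap(S+M_Z).
\]
Modulo $M_Z$, both $G_y(Z)$ and $T(Z+y)$ have image $\overline S\cap\overline M_y$. The kernels are $\bigoplus_{z\in Z}M_{yz}$ and $T(Z)$. So $\bigoplus_{z\in Z}M_{yz}$ has codimension $\kappa_r$ in $G_y(Z)$. For $r\le m-u$, Lemma \ref{pairs} gives $G_y(Z)\cap M_{yz}=0$ for a further point $z$. Therefore
\begin{equation}\label{step}
G_y(Z+z)\supseteq G_y(Z)\oplus M_{yz}.
\end{equation}
Thus $\kappa_{r+1}\ge\kappa_r$, with equality exactly when \eqref{step} is an equality.

The sum of the $\kappa_r$ is at most $\dim S<u^2/2$, so monotonicity gives $\kappa_{m-2u}<u/2$. The sequence therefore cannot increase every two steps between $m-3u$ and $m-2u$. So there is $s$ with
\begin{equation}\label{flat}
m-3u\le s\le m-2u-2,\qquad\kappa_s=\kappa_{s+1}=\kappa_{s+2}=O(\de^{n/2}).
\end{equation}

\begin{lemma}\label{split}
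There are subspaces $G_y\subseteq M_y$ of dimension $\kappa_s$, each stable under the stabilizer of $[y]$, such that $T(Z)\subseteq\sum_{z\in Z}G_z$ for general $Z$ of size $s+2$.
\end{lemma}

\begin{proof}
For $|Z|\in\{s+1,s+2\}$ put $G^0_y(Z)=\bigcap_{z\in Z}G_y(Z-z)$. By \eqref{flat}, $G_y(Z)=G_y(Z-z)\oplus M_{yz}$ for each $z\in Z$. The resulting projection onto $M_{yz}$ kills $M_{yz'}$ for $z'\ne z$, and $G^0_y(Z)$ is the common kernel of these projections. Hence
\begin{equation}\label{dec}
G_y(Z)=G^0_y(Z)\oplus\bigoplus_{z\in Z}M_{yz},\qquad\dim G^0_y(Z)=\kappa_s .
\end{equation}
For $|Z|=s+1$ we have $G^0_y(Z)\subseteq G^0_y(Z+z)$, so the two are equal. Thus $G_y^0(Z)$ does not change when a point of $Z$ is replaced. It is therefore a space $G_y$ depending only on $y$, and stable under the stabilizer of $[y]$.

Now let $|Z|=s+2$ and $\psi\in T(Z)$. For $z\in Z$, $\psi$ is congruent modulo $M_{Z-z}$ to an element of $M_z$, which then lies in $G_z(Z-z)$. By \eqref{dec}, there is $g_z\in G_z$ with $\psi-g_z\in M_{Z-z}$. Put $\chi=\psi-\sum g_z$. It lies in $M_{Z-z}$ for every $z\in Z$.

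Let $y\ne z$ be in $Z$, and put $Z_0=Z-y-z$. By construction $G_y$ and $G_z$ lie in $S+M_{Z_0}$, hence so does $\chi$. Modulo $M_{Z_0}$, therefore, $\chi$ lies in $\overline S\cap\overline M_y\cap\overline M_z$, which is zero by Lemma \ref{pairs}. So $\chi\in M_{Z-y-z}$ for all pairs $y,z$. Every block of $H\ot H'$ is missed by one of these spaces, so $\chi=0$.
\end{proof}

\subsection{Separating the points}
It remains to show that the terms of this decomposition are themselves forms.

\begin{lemma}\label{local}
Let $Z$ be general of size $s+2$, and let $g_z\in G_z$ satisfy $\sum_{z\in Z} g_z\in S$. Then each $g_z$ lies in $S$.
\end{lemma}

\begin{proof}
Write $H\ot H'=B\ot B\ot W$ with $W=\La^{a+1}V\ot\La^{b+1}V$. Let $R=\bigoplus_iR_i$ be the graded ring with $R_i=S^iV^*\ot S^iV^*$. We view the $g_z$ as functionals on $R_\de\ot W^*$.

First we bound their order as differential operators at $(z,z)$. Write $V=\BC z\oplus V'$. We have $G_z\subseteq(z^\de\ot B+B\ot z^\de)\ot W$. Under $GL(V')$ the first factor is a sum of copies of $S^jV'$, acting as derivatives of order $j$. If $G_z$ has nonzero projection to such an $S^jV'\ot W$, then the $GL(V')$-map $G_z\ot W^*\to S^jV'$ is onto. Then $\binom{n-1+j}{j}\le\kappa_s\dim W=O(\de^{n/2})$. As $n\ge3$, all $g_z$ have order at most some $j_0=o(\de)$.

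The kernel of the multiplication map $R\to\bigoplus S^{2i}V^*$ is generated by $\Delta=\La^2V^*\subset R_1$. Let $E\subset R\ot W^*$ be the kernel of the composite
\[
R_i\ot W^*\to R_i\ot V^*\to S^{2i}V^*\ot V^*\to S^{2i+1}V^*,
\]
where $W^*\to V^*$ is dual to $V\to\Hom(\La^aV,\La^{a+1}V)\cong W$. Then $E_\de$ is the annihilator of $S$. The three maps are surjections of $R$-modules whose kernels are generated in degrees $\le1$. So $E_\de=E_1R_{\de-1}$.

We show by descending induction on $j$ that every $g_z$ kills $E_1\Delta^jR_{\de-1-j}$. The case $j=0$ is the lemma. The case $j=j_0+1$ holds because $\Delta$ vanishes at $(z,z)$. Assume the statement for $j+1$, where $0\le j\le j_0$. Fix $\Theta\in E_1\Delta^j$, put $i=\de-1-j$, and define $\lambda_z(F)=g_z(\Theta F)$ for $F\in R_i$.

By induction $\lambda_z$ kills $\Delta R_{i-1}$, so $\lambda_z\in S^{2i}V$. Since $g_z\in M_z$, $\lambda_z$ kills $f\ot f'$ whenever $f(z)=f'(z)=0$. So $\lambda_z\in z^{2i-1}V$. Since $\sum g_z\in S$, we have $\sum\lambda_z=0$. Finally
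\[
(n+1)|Z|\le(n+1)\rho\le\binom{n+2i}{n}
\]
for large $\de$, because $i=\de-o(\de)$ and $n+1<2^n$. By the Alexander--Hirschowitz theorem, all $\lambda_z$ vanish.
\end{proof}

By Lemmas \ref{split} and \ref{local}, $T(Z)=\sum_{z\in Z}z^{d-1}V$ for $|Z|=s+2$. Hence $t_{s+2}\le(n+1)(s+2)$. Since $\kappa_r\ge\kappa_0=n+1$ for $r\le s+1$, we get $t_r=(n+1)r$ for all $r\le s+2$. In particular the sum $\sum z^{d-1}V$ is direct, and $T(Z)=\sum_{z\in Z}z^{d-1}V$ for general $Z$ of any size $r\le s+2$. By \S\ref{tangent}, $\s_r$ is a reduced component for these $r$. Finally, as $3\sqrt2<5$, Lemma \ref{interp} and \eqref{flat} give
\[
s\ge\rho-e-3u\ge\rho-5\binom{n+d}{n}^{1/2}
\]
for large $\de$. This proves Theorem \ref{fixedn}. \qed

\end{document}
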